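\documentclass[a4paper,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Sm}{\mathsf{Q}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}

\title{Consonance via Admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ doctrines, distributive laws, hyperspaces, consonant spaces}
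\subjclass[2020]{18C15, 54B20, 06B35}

\begin{abstract}
We consider the problem of distributing the Smyth hyperspace monad over
the Hoare hyperspace monad. De Brecht and Kawai showed that the two
constructions commute at a space exactly when it is consonant, and left
open whether the hyperspaces of a consonant space are again consonant.
We show that neither need be. One counterexample is a countable sober
$T_1$ space with two non-isolated points. Another is a co-consonant dcpo
with its Scott topology.

In the positive direction, all iterated hyperspaces of a regular consonant
space are consonant. We also find the largest category of spaces, closed
under both monads and under adding an isolated point, on which a
distributive law exists. The method is to view the law as a left extension
and to study it through admissible maps.

\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

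A topological space $X$ has two standard hyperspaces: the Hoare, or lower,
hyperspace $\Ho X$ of closed sets, and the Smyth, or upper, hyperspace
$\Sm X$ of compact saturated sets. Both underlie monads, which model angelic
and demonic choice respectively. To combine them one wants a distributive
law \cite{beck}. The corresponding free constructions commute on dcpos
\cite{heckmann} and on locales \cite{jv}, but for spaces there is an
obstruction. De Brecht and Kawai \cite{dbk} proved that the canonical
comparison between $\Ho\Sm X$ and $\Sm\Ho X$ is a homeomorphism if and only
if $X$ is \emph{consonant} in the sense of Dolecki, Greco and Lechicki
\cite{dgl}.

Do the consonant spaces then carry a distributive law? For this to make
sense, the two monads must restrict to them. So one needs to answer the
following question, which was left open in \cite{dbk}:
\begin{center}
\emph{if $X$ is consonant, are $\Ho X$ and $\Sm X$ consonant?}
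\end{center}
The answer is yes for quasi-Polish spaces \cite{dbk}. Chen, Kou and Lyu
\cite{ckl} gave a positive answer for $\Ho$ under a further hypothesis on the
Scott topologies of the powers of the lattice of open sets. He and Zhao
\cite{hz} gave conditional answers to the analogous question for
co-consonance. Here we answer these questions negatively for both
hyperspaces. We also show that a hypothesis of the kind used in \cite{ckl}
is necessary as soon as isolated points may be added.

Our uniqueness argument (Lemma \ref{lem:forced}) comes from Walker's study of distributive laws over KZ doctrines
\cite{walker}. He shows that such a law is forced to be a left extension, and
that its existence is governed by the preservation of the admissible maps of
Bunge and Funk \cite{bf}. The monad $\Ho$ is KZ and the monad $\Sm$ is coKZ,
so there are two classes of admissible maps, and we use both. Consonance turns
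out to be Walker's preservation condition. Moreover, admissible maps carry
information between a hyperspace and the copowers
$nX=X\oplus\dots\oplus X$, where the question becomes tractable.

In Section \ref{sec:background} we recall the two monads, compute their
admissible maps, and recall consonance.

In Section \ref{sec:laws} we show that a law $\Sm\Ho\to\Ho\Sm$ exists on a
category of spaces exactly when all its objects are consonant, and is then
unique. We go on to prove the main result, Theorem \ref{thm:main}, which
compares consonance of hyperspaces with consonance of copowers.

In Section \ref{sec:examples} we apply this to the question above. The answer
is positive for regular spaces (Theorem \ref{thm:regular}). It is negative
for countable sober $T_1$ spaces (Theorem \ref{thm:countable}) and for
co-consonant dcpos (Theorem \ref{thm:dcpo}). We end with two special cases
which we have not settled.

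\section{Background\label{sec:background}}

This section fixes notation and collects the facts about admissible maps that
we need. All spaces are $T_0$, all maps of spaces are continuous, and compact
sets need not be Hausdorff. We write $\Op X$ for the lattice of open sets of
$X$, and $n$ for the discrete space with $n$ points. Thus
$\Op(nX)=(\Op X)^n$.

Every space carries its specialization order, in which $\dn x$ is the closure
of $x$. A set is \emph{saturated} if it is upward closed. Ordering maps
pointwise makes spaces into a locally ordered 2-category.

\subsection{The Hyperspace Monads}

The following is standard; see \cite{schalk,dbk}.

\begin{defn}
The space $\Ho X$ consists of the closed subsets of $X$, with subbasic open
sets $\Diamond U=\{C: C\cap U\neq\emptyset\}$ for $U\in\Op X$. The monad
$(\Ho,y,\mu)$ is given by
\[
\Ho f(C)=\overline{f(C)},\qquad y(x)=\dn x,\qquad
\mu(\mathcal A)=\overline{\textstyle\bigcup\mathcal A}.
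\]
The space $\Sm X$ consists of the compact saturated subsets of $X$, with basic
open sets $\Box U=\{K: K\subseteq U\}$. The monad $(\Sm,u,m)$ is given by
\[
\Sm f(K)=\up f(K),\qquad u(x)=\up x,\qquad m(\cK)=\textstyle\bigcup\cK .
\]
\end{defn}

The empty set belongs to both hyperspaces. The specialization order is
inclusion on $\Ho X$ and reverse inclusion on $\Sm X$. The operation $\Diamond$
preserves all unions, and $\Box$ preserves directed unions. We have
\begin{equation}\label{eq:pre}
\begin{aligned}
(\Ho f)^{-1}\Diamond V&=\Diamond f^{-1}V, & y^{-1}\Diamond U&=U, &
\mu^{-1}\Diamond U&=\Diamond\Diamond U,\\
(\Sm f)^{-1}\Box V&=\Box f^{-1}V, & u^{-1}\Box U&=U, &
m^{-1}\Box U&=\Box\Box U.
\end{aligned}
\end{equation}
Both functors preserve the order on maps. Moreover $\Ho y\le y\Ho$ and
$u\Sm\le\Sm u$, which says that $\Ho$ is KZ and $\Sm$ is coKZ.

\subsection{Admissible Maps}

We specialize the definition of \cite{bf} to these two monads.

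\begin{defn}
A map $f\colon X\to Y$ is \emph{$\Ho$-admissible} if $\Ho f$ has a continuous
right adjoint, and \emph{$\Sm$-admissible} if $\Sm f$ has a continuous left
adjoint.
\end{defn}

These are the semi-open and the proper maps; compare \cite{escardo}. To state
this, for any $f\colon X\to Y$ and $U\in\Op X$ define saturated sets
\[
f_!U=\up f(U),\qquad f_*U=\{z\in Y: f^{-1}(\up z)\subseteq U\}.
\]
Note that a saturated set $L$ lies in $f_*U$ exactly when
$f^{-1}L\subseteq U$.

\begin{lem}\label{lem:adm}
A map $f\colon X\to Y$ is
\begin{enumerate}
\item $\Ho$-admissible if and only if each $f_!U$ is open;
\item $\Sm$-admissible if and only if $f^{-1}L$ is compact for each
$L\in\Sm Y$ and each $f_*U$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As a monotone map, $\Ho f$ has the right adjoint $D\mapsto f^{-1}D$. The
preimage of $\Diamond U$ under this adjoint consists of the closed sets
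meeting $f_!U$. It is open if $f_!U$ is open. Conversely, its preimage under
$y_Y$ is $f_!U$.

(2) A left adjoint $l$ is characterized by $K\subseteq l(L)$ if and only if
$K\subseteq f^{-1}L$, for all $K\in\Sm X$. Taking $K=\up x$ forces
$l(L)=f^{-1}L$. So $l$ exists as a monotone map exactly when these sets are
compact. In that case $l^{-1}\Box U=\{L:L\subseteq f_*U\}$. This is open if
$f_*U$ is open, and its preimage under $u_Y$ is $f_*U$.
\end{proof}

\begin{example}\label{ex:adm}
The inclusion of an open subspace is $\Ho$-admissible. So is $y_X$, with
$(y_X)_!U=\Diamond U$. The following maps $f$ are $\Sm$-admissible:
\begin{enumerate}
\item the inclusion of a closed subspace $C\subseteq X$, with
$f_*U=U\cup(X\setminus C)$;
\item the unit $u_X$, with $f^{-1}\cL=\bigcup\cL$ and $f_*U=\Box U$;
\item the codiagonal $nX\to X$, with
$f_*(U_1,\dots,U_n)=U_1\cap\dots\cap U_n$.
\end{enumerate}
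\end{example}

A monotone map between lattices of open sets is \emph{Scott continuous} if it
preserves directed unions. The next notion lets us compose admissible maps of
the two kinds.

\begin{defn}
A map $f\colon X\to Y$ is \emph{split} if $f^{-1}\colon\Op Y\to\Op X$ has a
Scott continuous section.
\end{defn}

\begin{lem}\label{lem:split}
Split maps are closed under composition and finite sums. An order embedding
which is $\Ho$-admissible or $\Sm$-admissible is split.
\end{lem}

\begin{proof}
Sections can be composed, and for a sum we take their product. If $f$ is an
order embedding then $f^{-1}f_!U=U=f^{-1}f_*U$. The operation $f_!$ preserves
all unions. When $f$ is $\Sm$-admissible, $f_*$ preserves directed unions
because each $f^{-1}(\up z)$ is compact.
\end{proof}

\subsection{Consonant Spaces}

A subset $\cF$ of a dcpo is \emph{Scott open} if it is upward closed and meets
every directed set whose supremum lies in $\cF$. On a finite product of dcpos
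the Scott topology contains the product of the Scott topologies, and may be
strictly finer.

\begin{defn}
A set $K\subseteq X$ \emph{supports} a family $\cF\subseteq\Op X$ if every open
set containing $K$ belongs to $\cF$. The space $X$ is
\begin{enumerate}
\item \emph{consonant} \cite{dgl} if, for each Scott open $\cF\subseteq\Op X$
and each $U\in\cF$, some compact $K\subseteq U$ supports $\cF$;
\item \emph{co-consonant} \cite{dbk} if $K$ can always be chosen finite;
\item \emph{$\odot$-consonant} \cite{lcs} if $nX$ is consonant for all $n$.
\end{enumerate}
\end{defn}

\begin{rem}
We may always replace $K$ by $\up K$. Co-consonance is usually stated with
finitely many closed sets which meet $U$. Choosing a point of $U$ in each,
or conversely taking closures of points, shows that the two forms agree.
\end{rem}

\section{Distributive Laws between Hyperspaces\label{sec:laws}}

Call a full subcategory $\mathscr C$ of spaces \emph{stable} if it is closed
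under homeomorphism, $\Ho$ and $\Sm$. A \emph{distributive law on $\mathscr C$}
is a natural transformation $\lambda\colon\Sm\Ho\to\Ho\Sm$ on $\mathscr C$
satisfying Beck's axioms
\[
\begin{aligned}
\lambda\cdot\Sm y&=y\Sm, &
\lambda\cdot\Sm\mu&=\mu\Sm\cdot\Ho\lambda\cdot\lambda\Ho,\\
\lambda\cdot u\Ho&=\Ho u, &
\lambda\cdot m\Ho&=\Ho m\cdot\lambda\Sm\cdot\Sm\lambda .
\end{aligned}
\]
We first decide when a stable category carries such a law, and then ask which
spaces lie in one.

\subsection{The Law as a Left Extension}

Say that $K\in\Sm X$ is a \emph{transversal} of $\cK\in\Sm\Ho X$ if $K$ meets
every member of $\cK$. Since $\Sm y(K)$ consists of the closed sets meeting
$K$, this says that $\Sm y(K)\le\cK$.

The following expresses consonance as preservation of admissible maps. The
equivalence of (1) and (3) is in \cite{dbk}. Condition (2) is related to
Bouziad's theorem that open surjections from consonant spaces onto Hausdorff
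spaces are compact-covering \cite{bouziad}.

\begin{prop}\label{prop:cons}
For a space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is consonant;
\item for each $\Ho$-admissible $f\colon X\to Y$, the map $\Sm f$ is
$\Ho$-admissible and $(\Sm f)_!\Box U=\Box f_!U$ for all $U\in\Op X$;
\item for each $U\in\Op X$, every $\cK\in\Box\Diamond U$ has a transversal
contained in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Longrightarrow(2)$: The set $(\Sm f)_!\Box U$ consists of those
$L\in\Sm Y$ with $L\subseteq\up f(K)$ for some $K\in\Box U$. So it lies in
$\Box f_!U$. Conversely let $L\in\Box f_!U$. The family
$\{V:L\subseteq f_!V\}$ is Scott open and contains $U$, so some $K\in\Box U$
supports it. If $z\in L$ were not in $\up f(K)$, then
$V=X\setminus f^{-1}(\dn z)$ would be an open set containing $K$ with
$z\notin f_!V$. Hence $L\subseteq\up f(K)$, which proves the equation. As
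$(\Sm f)_!$ preserves unions, $\Sm f$ is admissible by Lemma \ref{lem:adm}.

$(2)\Longrightarrow(3)$: Take $f=y_X$.

$(3)\Longrightarrow(1)$: Let $\cF$ be Scott open, and let $\cK$ be the saturated
set of all $C\in\Ho X$ which meet every member of $\cF$. If $V\notin\cF$ then
$X\setminus V\in\cK$. So $\cK\subseteq\Diamond V$ if and only if $V\in\cF$.
If $\cK$ is covered by sets $\Diamond V_i$, then $\bigcup V_i\in\cF$, and so
finitely many $V_i$ have union in $\cF$. By Alexander's subbase lemma, $\cK$
is compact. Given $U\in\cF$, take a transversal $K\subseteq U$ of $\cK$. Each
open $V\supseteq K$ has $\cK\subseteq\Diamond V$, so $K$ supports $\cF$.
\end{proof}

The next lemma is the locally ordered case of the left extension argument in
\cite[Section 3]{walker}.

\begin{lem}\label{lem:forced}
Let $\mathscr C$ be stable, and let $\lambda\colon\Sm\Ho\to\Ho\Sm$ be natural
on $\mathscr C$ with $\lambda\cdot\Sm y=y\Sm$. Then $\lambda_X$ is the left
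extension of $y_{\Sm X}$ along $\Sm y_X$, and
\begin{equation}\label{eq:law}
\lambda_X(\cK)=\{K\in\Sm X:\Sm y(K)\le\cK\}
\end{equation}
is the set of transversals of $\cK$.
\end{lem}

\begin{proof}
Let $g\colon\Sm\Ho X\to\Ho\Sm X$ satisfy $y_{\Sm X}\le g\cdot\Sm y$. If
$\Sm y(K)\le\cK$ then $\dn K\subseteq g(\Sm y(K))\subseteq g(\cK)$. So $g(\cK)$
contains all transversals of $\cK$. This applies to $g=\lambda_X$. For the
reverse inclusion, naturality and the KZ inequality give
\[
\Ho\Sm y\cdot\lambda_X=\lambda_{\Ho X}\cdot\Sm\Ho y
\le\lambda_{\Ho X}\cdot\Sm y_{\Ho X}=y_{\Sm\Ho X}.
\]
Evaluating at $\cK$ shows that $\Sm y(K)\le\cK$ for all $K\in\lambda_X(\cK)$.
This proves \eqref{eq:law}, and shows that $\lambda_X$ is the least such $g$.
\end{proof}

\begin{thm}\label{thm:law}
A stable category $\mathscr C$ carries a distributive law if and only if every
space in $\mathscr C$ is consonant. The law is then unique.
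\end{thm}

\begin{proof}
Let $\lambda$ be a law. It is unique by Lemma \ref{lem:forced}. We check
Proposition \ref{prop:cons}(3) for $X\in\mathscr C$, which we may take to be
nonempty. Given $U\in\Op X$, let $f\colon X\to\Ho X$ send $U$ to the top element
$\top=X$ and all other points to $\emptyset$. This is continuous, and the open
set $V=\Diamond X$ has $f^{-1}V=U$.

If $\cK\in\Box\Diamond U$, then every member of $\Sm\Ho f(\cK)$ contains $\top$.
So $\{\top\}\in\Box V$ is a transversal of $\Sm\Ho f(\cK)$. By \eqref{eq:law} and
naturality,
\[
\Ho\Sm f(\lambda_X\cK)=\lambda_{\Ho X}(\Sm\Ho f(\cK))\in\Diamond\Box V .
\]
By \eqref{eq:pre} we get $\lambda_X\cK\in\Diamond\Box U$, so $\cK$ has a
transversal in $U$.

Conversely, suppose all spaces in $\mathscr C$ are consonant, and define
$\lambda_X$ by \eqref{eq:law}. Its values $(\Sm y)^{-1}(\dn\cK)$ are closed.
Proposition \ref{prop:cons}(2) gives
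\begin{equation}\label{eq:swap}
\lambda_X^{-1}\Diamond\Box U=(\Sm y)_!\Box U=\Box\Diamond U .
\end{equation}
The sets $\Diamond\Box U$ form a subbase of the $T_0$ space $\Ho\Sm X$. Hence
$\lambda_X$ is continuous, and maps into $\Ho\Sm X$ are determined by the
preimages of these sets. We compute preimages using \eqref{eq:pre} and
\eqref{eq:swap}. Both sides of the naturality square at $f$ send
$\Diamond\Box U$ to $\Box\Diamond f^{-1}U$. Both sides of the four axioms send
it to
\[
\Box U,\qquad\Box\Diamond\Diamond U,\qquad\Diamond U,\qquad\Box\Box\Diamond U
\]
for the axioms involving $y$, $\mu$, $u$ and $m$ respectively.
\end{proof}

\subsection{The Main Theorem}

We can now state the main result.

\begin{thm}\label{thm:main}
For a consonant space $X$ the following are equivalent:

(a) $X$ lies in a stable category which is closed under $-\oplus1$ and carries
a distributive law;

(b) $\Ho(X\oplus n)$ is consonant for all $n$;

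(c) $\Sm(X\oplus n)$ is consonant for all $n$;

(d) for all $n$, the Scott topology on $(\Op X)^n$ is the product of the Scott
topologies;

(e) $X$ is $\odot$-consonant.
\end{thm}

\begin{proof}
We establish the implications
\[
\xymatrix@R=0.2em{ & (b)\ar@{::>}[rd]\\
(a)\ar@{=>}[ru]\ar@{=>}[rd] & & (d)\ar@{=>}[r] & (e)\ar@{::>}[r] & (a)\\
 & (c)\ar@{::>}[ru]}
\]
postponing the dotted ones to the next two subsections.

$(a)\Longrightarrow(b),(c)$: These hyperspaces lie in the category, so
Theorem \ref{thm:law} applies.

$(b)\Longrightarrow(d)$ and $(c)\Longrightarrow(d)$: These are Corollary
\ref{cor:bcd}.

$(d)\Longrightarrow(e)$: Let $\cF\subseteq(\Op X)^n$ be Scott open and contain
$(U_i)$. Choose Scott open $\cF_i\ni U_i$ with $\prod\cF_i\subseteq\cF$, and
compact $K_i\subseteq U_i$ supporting $\cF_i$. The sum of the $K_i$ supports
$\cF$.

$(e)\Longrightarrow(a)$: By Proposition \ref{prop:closure} the
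$\odot$-consonant spaces form a stable category closed under $-\oplus1$. It
carries a law by Theorem \ref{thm:law}.
\end{proof}

\subsection{From Hyperspaces to Copowers}

The space $X\oplus n$ contains only one copy of $X$, but its hyperspaces
contain $n$ copies, labelled by the new points. The essential fact is that
these copies are embedded admissibly. Under
$\Ho(X\oplus n)\cong\Ho X\times\Ho n$ the embedding is the product of units
$y_X\times y_n$, and likewise for $\Sm$. Thus the following parallels the
admissibility of products of Yoneda embeddings in \cite[Section 4]{walker}.

\begin{prop}\label{prop:embed}
Write points of $nX$ as pairs $(x,i)$ with $x\in X$ and $i\in n$. The maps
\[
\begin{aligned}
e&\colon nX\to\Ho(X\oplus n), & e(x,i)&=\dn x\cup\{i\},\\
e'&\colon nX\to\Sm(X\oplus n), & e'(x,i)&=\up x\cup\{i\}
\end{aligned}
\]
are order embeddings. The first is $\Ho$-admissible and the second is
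$\Sm$-admissible. In particular both are split.
\end{prop}

\begin{proof}
Let $W$ be open in $X\oplus n$. The $i$-th component of $e^{-1}\Diamond W$ is
$X$ if $i\in W$, and $W\cap X$ otherwise. That of $e'^{-1}\Box W$ is $W\cap X$
if $i\in W$, and empty otherwise. So both maps are continuous. For each of
them, the image of $(x,i)$ lies below the image of $(x',i')$ exactly when $i=i'$
and $x\le x'$.

Let $U=(U_i)_{i\in n}$ be open in $nX$. A closed set lies above $e(x,i)$
exactly when it contains $x$ and $i$. Hence
\[
e_!U=\bigcup_{i\in n}\bigl(\Diamond U_i\cap\Diamond\{i\}\bigr),
\]
which is open.

For $L\in\Sm(X\oplus n)$ we have $L\le e'(x,i)$ exactly when $x,i\in L$. So
$L\in e'_*U$ exactly when $L\cap X\subseteq U_i$ for all $i\in L\cap n$. Hence
\[
e'_*U=\bigcup_{T\subseteq n}\Box\Bigl(T\cup\bigcap_{i\in T}U_i\Bigr),
\]
where the empty intersection is $X$. This is open. Finally let $\cL$ be compact
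and saturated in $\Sm(X\oplus n)$. The $i$-th component of $e'^{-1}\cL$ is
$X\cap\bigcup\cL_i$, where $\cL_i=\{L\in\cL:i\in L\}$. The set $\cL_i$ is closed
in $\cL$, hence compact. So its union is compact, as is the closed subset
$X\cap\bigcup\cL_i$ of that union. Now apply Lemmas \ref{lem:adm} and
\ref{lem:split}.
\end{proof}

We next transfer information along a split map. What passes across is the
joint continuity of finite intersections, a consequence of consonance studied
by Dolecki and Mynard \cite{dm}.

\begin{prop}\label{prop:descent}
Let $f\colon Y_1\oplus\dots\oplus Y_n\to Z$ be split, with $Z$ consonant. Then the
Scott topology on $\Op Y_1\times\dots\times\Op Y_n$ is the product of the Scott
topologies.
\end{prop}

\begin{proof}
Let $s$ be a Scott continuous section of $f^{-1}$. For $V\in\Op Y_i$ put
\[
s_iV=s(Y_1,\dots,Y_{i-1},V,Y_{i+1},\dots,Y_n).
\]
Each $s_i$ is Scott continuous. Since $f^{-1}$ preserves intersections,
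\begin{equation}\label{eq:meet}
f^{-1}(s_1V_1\cap\dots\cap s_nV_n)=(V_1,\dots,V_n).
\end{equation}
Let $\cF$ be Scott open and contain $(U_1,\dots,U_n)$. The family
$\cG=\{W\in\Op Z:f^{-1}W\in\cF\}$ is Scott open and contains
$\bigcap_i s_iU_i$. So some compact $L\subseteq\bigcap_i s_iU_i$ supports $\cG$.
Then $\cF_i=\{V:L\subseteq s_iV\}$ is a Scott open neighbourhood of $U_i$, and
$\prod\cF_i\subseteq\cF$ by \eqref{eq:meet}.
\end{proof}

\begin{cor}\label{cor:bcd}
If $\Ho(X\oplus n)$ or $\Sm(X\oplus n)$ is consonant, then the Scott topology
on $(\Op X)^n$ is the product of the Scott topologies.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:descent} to $e$ or $e'$.
\end{proof}

\subsection{From Copowers to Hyperspaces}

It remains to show that $\odot$-consonance is inherited by hyperspaces. For
$\Ho$ this is essentially the positive result of \cite{ckl}. For $\Sm$ we
believe it is due to Goubault-Larrecq \cite{jgl}. We claim no novelty for
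either, and give a single proof of both.

\begin{defn}
A \emph{compact operation} from $X$ to $Y$ is a Scott continuous map
$b\colon(\Op X)^k\to\Op Y$, for some $k\ge0$, with the following property. For
all compact $K_1,\dots,K_k\subseteq X$ there is a compact $L\subseteq Y$ such that
an open set contains $L$ if and only if it contains $b(V_1,\dots,V_k)$ for some
open sets $V_i\supseteq K_i$.
\end{defn}

\begin{lem}\label{lem:ops}
Suppose $X$ is $\odot$-consonant, and the values of some family of compact
operations from $X$ to $Y$ form a base of $Y$. Then $Y$ is $\odot$-consonant.
If the sets $L$ can always be chosen finite, then $Y$ is also co-consonant.
\end{lem}

\begin{proof}
Let $\cF\subseteq(\Op Y)^n$ be Scott open and contain $(W_1,\dots,W_n)$. Every
open set is a directed union of finite unions of basic sets. So after shrinking
we may assume that
\[
W_j=\bigcup_{r\in R_j}b_r(\mathbf U_r),
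\]
where the $R_j$ are disjoint finite sets, each $b_r$ is in the given family,
and each $\mathbf U_r$ is a tuple of open sets of $X$. Concatenate these tuples
to get $\mathbf U\in(\Op X)^p=\Op(pX)$. Allowing $\mathbf U$ to vary, the displayed
formulas define a Scott continuous map $\Phi\colon\Op(pX)\to\Op(nY)$.

As $pX$ is consonant, some compact $\mathbf K\subseteq\mathbf U$ supports
$\Phi^{-1}\cF$. Regard $\mathbf K$ as a family of tuples $\mathbf K_r$ of compact
sets. Let $L_r$ be the compact set associated with $b_r$ and $\mathbf K_r$, and
put $L^j=\bigcup_{r\in R_j}L_r\subseteq W_j$.

Suppose $W'_j\supseteq L^j$ is open for each $j$. For $r\in R_j$ choose
$\mathbf V_r\supseteq\mathbf K_r$ with $b_r(\mathbf V_r)\subseteq W'_j$. Then
$(W'_j)$ contains $\Phi(\mathbf V)\in\cF$. So the sum of the $L^j$ supports $\cF$.
It is finite if every $L_r$ is.
\end{proof}

\begin{prop}\label{prop:closure}
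If $X$ is $\odot$-consonant, then so are $X\oplus1$, $\Sm X$, $\Ho X$ and each
finite power $X^k$. Moreover $\Sm X$ is co-consonant.
\end{prop}

\begin{proof}
We list the operations to use in Lemma \ref{lem:ops}. For $X\oplus1$ take
$b(U)=U$ with $L=K$, and the nullary operation given by the new point. For
$\Sm X$ take $b(U)=\Box U$, with the singleton $L=\{\up K\}$.

For $X^k$ take $b(U_1,\dots,U_k)=\prod U_i$ and $L=\prod K_i$. Here we use
Wallace's lemma: an open set containing a finite product of compact sets
contains a product of open neighbourhoods of them.

For $\Ho X$ take $b(U_1,\dots,U_k)=\bigcap_i\Diamond U_i$ for all $k\ge0$. The map
$g\colon X^k\to\Ho X$ sending $(x_i)$ to $\bigcup_i\dn x_i$ is continuous, and
\[
g_!(V_1\times\dots\times V_k)=b(V_1,\dots,V_k).
\]
Put $L=g(\prod K_i)$. Then $L\subseteq b(V_1,\dots,V_k)$ whenever
$V_i\supseteq K_i$. Conversely, if $W\supseteq L$ is open, Wallace's lemma gives
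open $V_i\supseteq K_i$ with $\prod V_i\subseteq g^{-1}W$. As $W$ is saturated, it
contains $g_!(\prod V_i)$.
\end{proof}

\section{Consequences and Examples\label{sec:examples}}

We now return to the question of de Brecht and Kawai. Two consequences of the
main theorem can be read off at once.

\begin{cor}
The $\odot$-consonant spaces form the largest stable category which is closed
under $-\oplus1$ and carries a distributive law.
\end{cor}

\begin{proof}
They form such a category, as shown in proving $(e)\Longrightarrow(a)$. A space
in any other is consonant by Theorem \ref{thm:law}, and so is $\odot$-consonant
by Theorem \ref{thm:main}.
\end{proof}

\begin{cor}
Let $X$ be consonant with $X\cong X\oplus1$. If one of $\Ho X$ and $\Sm X$ is
consonant, then so are all iterated hyperspaces of $X$.
\end{cor}

\begin{proof}
Condition (b) or (c) of Theorem \ref{thm:main} holds, so Proposition
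\ref{prop:closure} applies.
\end{proof}

\subsection{Regular Spaces}

Under regularity, consonance can be pulled back along a $\Sm$-admissible map
that is not an embedding. For Hausdorff spaces this is a statement about
perfect preimages, and it may well be folklore.

\begin{prop}\label{prop:proper}
Let $f\colon Y\to X$ be $\Sm$-admissible, with $Y$ regular and $X$ consonant.
Then $Y$ is consonant.
\end{prop}

\begin{proof}
Let $\cF\subseteq\Op Y$ be Scott open and contain $U$. By regularity $U$ is the
directed union of the open sets whose closures it contains. So there is
$V\in\cF$ with $\overline V\subseteq U$. The family
$\{W\in\Op X:V\cap f^{-1}W\in\cF\}$ is Scott open and contains $X$, so some
$K\in\Sm X$ supports it. The set $L=\overline V\cap f^{-1}K$ is compact and lies
in $U$.

Let $U'\supseteq L$ be open, and put $U''=U'\cup(Y\setminus\overline V)$. Then
$f^{-1}K\subseteq U''$, so the open set $f_*U''$ contains $K$. Hence
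$V\cap f^{-1}f_*U''\in\cF$. This set lies in $V\cap U''\subseteq U'$, so $U'\in\cF$.
Thus $L$ supports $\cF$.
\end{proof}

\begin{thm}\label{thm:regular}
Every regular consonant space is $\odot$-consonant. Hence all its finite powers
and all its iterated hyperspaces are consonant.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:proper} to the codiagonal $nX\to X$, and then use
Proposition \ref{prop:closure}.
\end{proof}

\subsection{Two Fans}

Nogura and Shakhmatov \cite{ns} found that a sum of two consonant spaces need
not be consonant. We need an explicit pair of this kind.

Let $N=\mathbb N\times\mathbb N$, with \emph{columns} $C_i=\{i\}\times\mathbb N$.
The \emph{metric fan} is $M=N\cup\{a\}$, and the \emph{sequential fan} is
$S=N\cup\{b\}$. In both, the points of $N$ are isolated. A set containing $a$
is open in $M$ when it contains all but finitely many columns. A set containing
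$b$ is open in $S$ when it contains all but finitely many points of each
column. Both spaces are regular, and $M$ is metrizable.

Each column is closed and discrete in $M$, so a compact subset of $M$ meets
each column in a finite set. A subset of $N$ with at most one point in each
column is closed and discrete in $S$, so a compact subset of $S$ meets only
finitely many columns.

The next lemma is covered by \cite{dgl}, but the direct proof is short.

\begin{lem}\label{lem:fans}
The spaces $M$ and $S$ are consonant.
\end{lem}

\begin{proof}
Let $\cF$ be Scott open and contain $U$. If $U\subseteq N$, then some finite
subset of $U$ lies in $\cF$, and this subset supports $\cF$.

Suppose $a\in U\subseteq M$. Put $T_j=\{a\}\cup\bigcup_{i\ge j}C_i$, and choose $k$
with $T_k\subseteq U$. By Scott openness there is a finite
$F_k\subseteq U\cap N$ with $F_k\cup T_k\in\cF$. In the same way, given
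$F_j\cup T_j\in\cF$, we can add finitely many points of $C_j$ to $F_j$ to obtain
$F_{j+1}$ with $F_{j+1}\cup T_{j+1}\in\cF$. The set
$\{a\}\cup\bigcup_{j\ge k}F_j\subseteq U$ is compact. Each of its open neighbourhoods
contains some $F_j\cup T_j$, so it supports $\cF$.

Suppose $b\in U\subseteq S$. The sets $K_j=U\cap(\{b\}\cup\bigcup_{i<j}C_i)$ are
compact. If none supports $\cF$, choose open $W_j\supseteq K_j$ outside $\cF$, and
put $V_k=\bigcap_{j\ge k}W_j\supseteq K_k$. For fixed $i$, each $W_j$ contains a
cofinite part of $C_i$, and all but finitely many contain the cofinite part
$U\cap C_i$. So $V_k$ is open. The $V_k$ increase and cover $U$, so one of them
lies in $\cF$. Then $W_k\in\cF$ for that $k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:gap}
The Scott topology on $\Op M\times\Op S$ is not the product of the Scott
topologies.
\end{lem}

\begin{proof}
Consider the upward closed family
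\[
\cG=\{(U,V): a\in U,\ b\in V,\ N\subseteq U\cup V\}.
\]
Whenever $a\in U$ and $b\in V$, the set $N\setminus(U\cup V)$ lies in finitely many
columns and is finite in each, so it is finite. If a directed family has union
in $\cG$, then some member contains $a$ and $b$, and a later member also covers
the finitely many points left over. So $\cG$ is Scott open.

Suppose $\cG$ contains a product neighbourhood of $(M,S)$. By Lemma
\ref{lem:fans} there are compact $K\subseteq M$ and $L\subseteq S$ such that
$(U,V)\in\cG$ for all open $U\supseteq K$ and $V\supseteq L$. Choose a column missing
$L$, and a point $t$ in it outside $K$. Then
$(M\setminus\{t\},S\setminus\{t\})\in\cG$, which is false.
\end{proof}

\begin{prop}\label{prop:test}
Suppose there are split maps $M\to Y$ and $S\to Y$. Then neither
$\Ho(Y\oplus2)$ nor $\Sm(Y\oplus2)$ is consonant.
\end{prop}

\begin{proof}
The sum $M\oplus S\to2Y$ is split. Composing with the maps of Proposition
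\ref{prop:embed} gives a split map from $M\oplus S$ into each hyperspace. Now use
Proposition \ref{prop:descent} and Lemma \ref{lem:gap}.
\end{proof}

\subsection{Counterexamples}

We must now place both fans in a single consonant space. Their sum will not do,
so we arrange that the two fans cannot be separated by open sets.

\begin{thm}\label{thm:countable}
There is a countable, sober, consonant $T_1$ space $X$, with exactly two
non-isolated points, such that neither $\Ho X$ nor $\Sm X$ is consonant.
\end{thm}

\begin{proof}
Let $X$ be the disjoint union of the sets $M$ and $S$. Declare $U\subseteq X$ open
when $U\cap M$ is open in $M$, $U\cap S$ is open in $S$, and
\[
b\in U\quad\Longrightarrow\quad M\setminus U\text{ is finite}.
\]
This is a $T_1$ topology whose only non-isolated points are $a$ and $b$. An
irreducible closed set containing an isolated point is a singleton, because
that point is clopen. The set $\{a,b\}$ is reducible. So $X$ is sober.

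\textsc{The space $X$ is consonant.} Let $\cF$ be Scott open and contain $U$.
Suppose first that $b\notin U$. After shrinking $U$ within $\cF$, we may assume
that $F=U\cap S$ is finite. The family $\{V\in\Op M:V\cup F\in\cF\}$ is Scott open
and contains $U\cap M$. By Lemma \ref{lem:fans} some compact $K\subseteq U\cap M$
supports it. Then $K\cup F$ supports $\cF$.

Suppose now that $b\in U$, and put $B=U\cap M$. The set $B\cup\{b\}$ is compact,
since each neighbourhood of $b$ omits only finitely many of its points. Also
$V\cup B$ is open in $X$ whenever $b\in V\in\Op S$. The family
\[
\{V\in\Op S: b\in V,\ V\cup B\in\cF\}
\]
is Scott open and contains $U\cap S$. So some compact $K\subseteq U\cap S$ supports
it. Then the compact set $K\cup B\cup\{b\}\subseteq U$ supports $\cF$.

\textsc{Its hyperspaces are not consonant.} The fan $M$ is an open subspace of
$X$, and the fan $S$ is a closed subspace. Both inclusions are split, by Example
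\ref{ex:adm} and Lemma \ref{lem:split}. Deleting two points from one column of
$S$ and renumbering that column shows that $X\cong X\oplus2$. Now apply
Proposition \ref{prop:test}.
\end{proof}

\begin{rem}
A $T_1$ space with at most one non-isolated point is regular. So by Theorem
\ref{thm:regular}, no $T_1$ counterexample has fewer non-isolated points. By
Theorem \ref{thm:main} the space $X$ is consonant but not $\odot$-consonant. By
Theorem \ref{thm:law} no stable category containing $X$ carries a distributive
law, although $\Ho\Sm X\cong\Sm\Ho X$.
\end{rem}

Our second example lies within domain theory. It also settles the question for
co-consonance, since co-consonant spaces are consonant.

\begin{thm}\label{thm:dcpo}
There is a dcpo $D$ which is co-consonant in its Scott topology, such that
neither $\Ho D$ nor $\Sm D$ is consonant.
\end{thm}

\begin{proof}
Let $Y$ be the disjoint union of the sets $\Sm M$ and $\Sm S$. Its open sets are
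the open sets of $\Sm S$, together with the sets $V\cup\Sm S$ for $V$ open in
$\Sm M$. Thus the specialization order places $\Sm M$ below $\Sm S$. Put
$D=Y\oplus2$.

\textsc{The hyperspaces of $D$ are not consonant.} The subspace $\Sm M$ of $Y$ is
closed and the subspace $\Sm S$ is open. Composing their inclusions with $u_M$
and $u_S$ gives split maps $M\to Y$ and $S\to Y$. So Proposition \ref{prop:test}
applies.

\textsc{The space $D$ is co-consonant.} The spaces $\Sm M$ and $\Sm S$ are
co-consonant by Lemma \ref{lem:fans}, Theorem \ref{thm:regular} and Proposition
\ref{prop:closure}. Let $\cF\subseteq\Op Y$ be Scott open and contain $U$. If
$U\subseteq\Sm S$, then a finite subset of $U$ supporting $\cF\cap\Op(\Sm S)$ also
supports $\cF$. Otherwise $U=V\cup\Sm S$ with $V\neq\emptyset$. Choose a nonempty
finite $F\subseteq V$ supporting the Scott open family
$\{V'\in\Op(\Sm M):V'\cup\Sm S\in\cF\}$. Every open neighbourhood of $F$ in $Y$
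contains $\Sm S$, so $F$ supports $\cF$. Hence $Y$ is co-consonant.

Now let $U\cup T$ lie in a Scott open $\cF\subseteq\Op D$, where $U\subseteq Y$ and
$T\subseteq2$. Choose a finite $F\subseteq U$ supporting
$\{V\in\Op Y:V\cup T\in\cF\}$. Then $F\cup T$ supports $\cF$.

\textsc{The space $D$ is a dcpo with its Scott topology.} A directed subset of
$Y$ either lies in $\Sm M$ or is eventually in $\Sm S$. So it suffices to prove
the claim for $\Sm M$ and $\Sm S$. As $M$ and $S$ are Hausdorff, directed suprema
exist and are intersections, and each $\Box V$ is Scott open. Conversely, let
$\cU$ be Scott open and let $K\in\cU$. We find an open $V\supseteq K$ with
$\Box V\subseteq\cU$. Note that $\cU$ is closed under taking compact subsets.

In the metrizable space $M$, take a decreasing neighbourhood base $(V_j)$ of $K$.
Suppose there is $K_j\in\Box V_j\setminus\cU$ for each $j$. The sets
$K\cup\bigcup_{j\ge k}K_j$ are compact and decrease to $K$, so one of them lies in
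$\cU$. Then $K_k\in\cU$ for that $k$, a contradiction.

In $S$, if $b\notin K$ then $K$ is open and we take $V=K$. Otherwise put $L_0=K$.
Given $L_j\in\cU$, the unions of $L_j$ with the tails of $C_j$ are compact and
decrease to $L_j$. Let $L_{j+1}$ be one of them lying in $\cU$. Then
$V=\bigcup_jL_j$ is open. A compact subset of $V$ meets only finitely many
columns, so it lies in some $L_j$ and belongs to $\cU$.
\end{proof}

\subsection{Further Applications and Open Cases}

Proposition \ref{prop:test} uses only a split map out of $2Y$, so the same two
spaces serve as counterexamples for related constructions. First, the maps $e$
and $e'$ take nonempty values. Hence Theorems \ref{thm:countable} and
\ref{thm:dcpo} also hold for the hyperspaces of nonempty sets.

Second, let $\mathsf VZ$ be the space of Scott continuous probability valuations
on $Z$, with subbasic open sets $[U>r]=\{\nu:\nu(U)>r\}$. The map
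$2Y\to\mathsf V(Y\oplus2)$ sending $(x,i)$ to $\frac12\delta_x+\frac12\delta_i$ is
split by
\[
(U_0,U_1)\longmapsto\bigcup_{i\in2}\bigl([U_i>\tfrac14]\cap[\{i\}>\tfrac14]\bigr).
\]
So $\mathsf VX$ and $\mathsf VD$ are not consonant either.

Our counterexamples are not Hausdorff, and they are not countably based, since
they contain $S$. We do not know whether a counterexample can have either
property. By Theorem \ref{thm:main} this is the same as asking whether every
Hausdorff, respectively countably based, consonant space is $\odot$-consonant.
By Theorem \ref{thm:regular}, only non-regular spaces remain in question.

\end{document}
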